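\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Led}{\mathbf{L}}
\newcommand{\Uclass}{\mathcal{U}}
\newcommand{\Cl}{\mathcal{C}l}
\newcommand{\s}{\sigma}

\title{An order on space-time tilings with no universal element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
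\maketitle

\begin{abstract}
The space-time diagrams of a cellular automaton form a set of tilings, so the dynamical operations which compare subshifts also compare automata. We prove that Ledrappier's subshift modulo a prime $p$ cannot be obtained by products, factors, sub-actions and superpositions from automata with fewer than $p$ states, whatever their dimension and radius. Consequently no cellular automaton is universal for factor maps up to rescaling. We also prove that no surjective one-dimensional automaton simulates all the surjective ones. This answers two questions of Delorme, Mazoyer, Ollinger and Theyssier.
\end{abstract}

\section*{Introduction}

A cellular automaton updates a configuration of $\A^{\Z^d}$ by applying one local rule at every site. Its space-time diagrams form a subshift of finite type of dimension $d+1$. One automaton simulates another when the diagrams of the second can be extracted from those of the first. The power of this notion depends on the extractions which are allowed.

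Aubrun and Sablik~\cite{AS09} compare subshifts by means of five operations: product, factor, finite type, sub-action and superposition. They relate the resulting order to a reducibility between languages. Their paper ends by asking which classes are generated by a single subshift, and by proposing to study other sets of operations, in particular those behind the orders on cellular automata of~\cite{MR99,Oll03,The05}.

Three such orders are now standard~\cite{DMOT11}. After rescaling space and time, one may restrict to a subset of the states, identify states, or do both. As soon as restriction is allowed, there are universal automata~\cite{Oll03}. Without it, \emph{every} configuration of the simulating automaton must represent a configuration of the simulated one. Whether a universal automaton exists for this factor order has been asked since the work of Theyssier~\cite{The05,BT10,DMOT11}. A second question of~\cite{DMOT11} is whether the surjective automata of dimension $1$ have a universal element, as the reversible ones do~\cite{DL97}.

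The closest earlier results point in opposite directions. Boyer and Theyssier~\cite{BT10} construct an automaton which is factor-universal for a large class, the persistent automata. Hochman~\cite{Hoc09} proves that no effective $\Z^2$-system factors onto all the others. His obstruction is the existence of systems whose points are all hard to compute. It does not separate sets of space-time diagrams, since each of them contains a periodic configuration.

In this paper both questions receive a negative answer. Our main result (Theorem~\ref{main}) covers all the operations of Aubrun and Sablik except the addition of forbidden patterns. It says that these operations never produce addition modulo a prime $p$ from automata with fewer than $p$ states, nor from surjective automata whose number of states is prime to $p$. Both conditions are optimal. Thus states cannot be traded for space, time, radius or dimension, and there is no factor-universal automaton (Corollary~\ref{factor}). Theorem~\ref{surjective} settles the question on surjective automata for the three orders.

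The idea of the main proof is the following. A simulation which uses large blocks can be read with any placement of the blocks, and all these readings must be correct at once. Linearity forces them to become independent, and the simulating automaton has too few states to store them. The use of the Frobenius identity to write a late value as a sum of distant early values comes from the work of Lind~\cite{Lin84} and of Pivato and Yassawi~\cite{PY06} on randomization by linear automata. Theorem~\ref{surjective} rests on the classical theory of the degree of a code~\cite{Hed69,LM95}.

Section~\ref{definitions} introduces the objects and Section~\ref{operations} the notions of simulation. Section~\ref{halfplane} describes Ledrappier's subshift on a half-plane, which is the tool for the proofs of Section~\ref{study}.

\section{Definitions}\label{definitions}

\subsection{Subshifts and cellular automata}

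Let $\A$ be a finite alphabet. The group $\Z^d$ acts on $\A^{\Z^d}$ by $\s^v(x)_j=x_{j+v}$. A \emph{subshift} is a closed invariant subset. Distances in $\Z^d$ and $\Q^d$ refer to the maximum norm. A function of $x\in\A^{\Z^d}$ \emph{depends on the site} $j$ if it takes different values on two configurations which differ only at $j$.

A \emph{cellular automaton} of dimension $d$ with $q=|\A|$ states is a continuous map $U:\A^{\Z^d}\to\A^{\Z^d}$ which commutes with $\s$. It has \emph{radius} $r$ if $U(x)_0$ is determined by the restriction of $x$ to $[-r;r]^d$. For $\omega\in\A^{\Z^{d+1}}$, we write $\omega_n\in\A^{\Z^d}$ for the layer whose last coordinate is $n$.

\begin{definition}
The \emph{space-time subshift} of $U$ is
$$\T_U=\{\omega\in\A^{\Z^{d+1}}\ :\ \omega_{n+1}=U(\omega_n)\text{ for all }n\in\Z\}.$$
\end{definition}

We use two classical facts. A surjective automaton of any dimension preserves the uniform Bernoulli measure~\cite{Hed69,MK76}. In dimension $1$, a surjective automaton with $q$ states and radius $r$ gives each configuration at most $q^{2r}$ preimages~\cite{Hed69}.

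\subsection{Additive automata}

Let $p$ be a prime. Define the automaton $Z_p$ on $\F_p^{\Z}$ by $Z_p(x)_i=-x_i-x_{i+1}$. It is surjective. The signs are there for symmetry, and disappear in $Z_p^2$. Its space-time subshift is Ledrappier's subshift~\cite{Led78}
$$\Led_p=\{\eta\in\F_p^{\Z^2}\ :\ \eta(w)+\eta(w+e_1)+\eta(w+e_2)=0\text{ for all }w\in\Z^2\}.$$
We call the translates of $\{0,e_1,e_2\}$ \emph{triangles}.

\begin{definition}
A cellular automaton with $q$ states is \emph{$p$-free} if $q<p$, or if it is surjective and $p$ does not divide $q$. We denote by $\Uclass_p$ the set of space-time subshifts of all $p$-free automata, of all dimensions and radii.
\end{definition}

\section{Operations on tilings}\label{operations}

\subsection{Operations on subshifts}

We recall the operations of~\cite{AS09}. Let $\T$ be a subshift of dimension $k$.

\smallskip
\noindent$\bullet$ \textbf{Product $P$:} form $\T\times\T'$, where $\T'$ also has dimension $k$.

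\noindent$\bullet$ \textbf{Factor $F$:} take the image of $\T$ under a continuous map which commutes with the shift.

\noindent$\bullet$ \textbf{Sub-action $SA$:} restrict the configurations of $\T$ to a subgroup of $\Z^k$, identified with some $\Z^{k'}$ by the choice of a basis.

\noindent$\bullet$ \textbf{Superposition $SP$:} write $\Z^{k+e}$ as a direct sum of copies of $\Z^k$ and $\Z^e$, and put an arbitrary element of $\T$ on each coset of $\Z^k$.

\noindent$\bullet$ \textbf{Finite type $FT$:} forbid finitely many additional patterns.
\smallskip

The closure of a class $\Uclass$ under a set $Op$ of operations is denoted by $\Cl_{Op}(\Uclass)$. With all five operations, the identity automaton on two states already generates every subshift of finite type, since it has a full shift as a sub-action. We therefore leave out $FT$. The other four operations admit a normal form.

\begin{proposition}\label{normal}
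Let $\T\in\Cl_{P,F,SA,SP}(\Uclass_p)$ have dimension $k$. There exist $p$-free automata $U_1,\dots,U_h$ of dimensions $d_1,\dots,d_h$, group morphisms $\rho_i:\Z^k\to\Z^{d_i+1}$, and a continuous surjection $\varphi:\T_{U_1}\times\dots\times\T_{U_h}\to\T$ such that
$$\varphi(\s^{\rho_1(g)}\omega^1,\dots,\s^{\rho_h(g)}\omega^h)=\s^g\varphi(\omega^1,\dots,\omega^h)\quad\text{for all }g\in\Z^k.$$
\end{proposition}

\begin{proof}
The elements of $\Uclass_p$ have this form, so we check that each operation preserves it. For a product, concatenate the two lists. For a factor, compose $\varphi$ with the factor map. For a sub-action, restrict the $\rho_i$ to the subgroup and compose $\varphi$ with the restriction of configurations.

For a superposition along $\Z^e$, let $U_i'$ be the automaton of dimension $d_i+e$ which applies $U_i$ separately on each coset of $\Z^{d_i}$. It is $p$-free, and $\T_{U_i'}$ is $(\T_{U_i})^{\Z^e}$ up to the order of the coordinates. Use the morphisms $\rho_i\oplus\mathrm{id}_{\Z^e}$ and apply $\varphi$ on each coset.
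\end{proof}

\subsection{Rescalings of cellular automata}

Let $U$ and $V$ be one-dimensional automata on the alphabets $\A$ and $\B$. Following~\cite{DMOT11}, we write $V\preceq_{\mathrm{mix}}U$ if there exist integers $m,m',t,t'\geq1$ and $z,z'$, a set of blocks $C\subseteq\A^m$, and a surjection $C\to\B^{m'}$ with the following property. Let $X=C^\Z\subseteq\A^\Z$, and let $\varphi:X\to\B^\Z$ apply the surjection to each block. Then
\begin{equation}\label{bulking}
G=\s^zU^t\text{ maps }X\text{ into }X,\qquad\text{and}\qquad\varphi\circ G=H\circ\varphi\ \text{ where }H=\s^{z'}V^{t'}.
\end{equation}
We write $V\preceq_{\mathrm{sub}}U$ if moreover $\varphi$ is bijective, and $V\preceq_{\mathrm{fac}}U$ if moreover $C=\A^m$. In higher dimension the blocks are boxes and $z,z'$ are vectors. An automaton is \emph{universal} for a class and one of these semi-orders if it lies above every element of the class.

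\section{Ledrappier's subshift on a half-plane}\label{halfplane}

The time direction of a simulating automaton may correspond to any direction in $\Led_p$, so we need to work with half-planes of arbitrary rational slope. In this section $\alpha\geq\beta\geq1$ are coprime integers, $(f_1,f_2)$ is a basis of $\Z^2$, and $(i,j)$ stands for $if_1+jf_2$. Put
$$\lambda(i,j)=\alpha i+\beta j,\qquad a=(\beta,-\alpha),\qquad S_T=\{w\in\Z^2\ :\ T\leq\lambda(w)<T+\alpha\}.$$
The strip $S_T$ is the union of $\alpha$ cosets of $\Z a$. For $\eta:\Z^2\to\F_p$, define
$$\partial\eta(w)=\eta(w)+\eta(w-f_1)+\eta(w-f_2).$$

\begin{definition}
A \emph{solution} is a map $\eta:\Z^2\to\F_p$ such that $\eta(w)=0$ when $\lambda(w)<0$, and $\partial\eta(w)=0$ when $\lambda(w)\geq\alpha$.
\end{definition}

\subsection{Pascal's triangle}

Put $\Gamma(i,j)=(-1)^{i+j}\binom{i+j}{i}\in\F_p$ on $\N^2$ and $\Gamma=0$ elsewhere. As a formal series, $\Gamma(u,v)=(1+u+v)^{-1}$. Every solution satisfies
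\begin{equation}\label{green}
\eta(w)=\sum_{z\in S_0}\Gamma(w-z)\,\partial\eta(z).
\end{equation}
Indeed the sum is finite, both sides vanish where $\lambda<0$, and both have the same image under $\partial$. They therefore agree, by induction on $\lambda(w)$.

If $Q$ is a power of $p$, then $\Gamma(u,v)^Q=\Gamma(u^Q,v^Q)$, so
\begin{equation}\label{frobenius}
\Gamma(u,v)=(1+u+v)^{Q-1}\,\Gamma(u^Q,v^Q).
\end{equation}
This produces regularly spaced gaps in the sum~\eqref{green}.

\begin{lemma}\label{gaps}
Let $Q\geq20$ be a power of $p$. There is an integer $T_Q$ with the following property. If $T\equiv T_Q\pmod Q$ and $w\in S_T$, then there is $z_0\in S_0$ such that $\Gamma(w-z)=0$ whenever $z$ is within distance $Q/5$ of one of the points $z_k=z_0+kQa$, $k\in\Z$.
\end{lemma}

\begin{proof}
By~\eqref{frobenius}, $\Gamma(i,j)=0$ whenever $(i\bmod Q)+(j\bmod Q)\geq Q$. Hence $\Gamma$ vanishes within distance $Q/5$ of $s+Q\Z^2$, where $s=(\lfloor3Q/4\rfloor,\lfloor3Q/4\rfloor)$. Put $T_Q=\lambda(s)$. Since $\lambda(\Z^2)=\Z$, there is $s'\in s+Q\Z^2$ with $\lambda(s')=T$. Take $z_0=w-s'$. Then $z_0\in S_0$, and $w-z_k\in s+Q\Z^2$ for all $k$.
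\end{proof}

\subsection{Growth of a finite perturbation}

\begin{lemma}\label{growth}
Let $\delta\neq0$ be a solution whose support meets $S_0$ in a finite set. Then the number of non-zero values of $\delta$ in $S_T$ is unbounded when $T\geq0$ runs through any infinite arithmetic progression.
\end{lemma}

\begin{proof}
The support of $\delta$ is infinite. Otherwise, take a point $w$ of the support with the largest first coordinate. Then $\lambda(w+f_1)\geq\alpha$ and $\partial\delta(w+f_1)=\delta(w)\neq0$, which is impossible.

The map $P=\partial\delta$ has finite support. In this paragraph and the next we move the origin so that this support lies in $[0;c]^2$. By~\eqref{green}, $\delta=P\,\Gamma$ as formal series, so $\delta$ is supported in $\N^2$. We claim that $\delta(b)\neq0$ for some $b=(b_1,b_2)$ with $b_1,b_2>c$. If not, the column $i=c+1$ has finite support. The relation $\delta(i-1,j)=-\delta(i,j)-\delta(i,j-1)$, valid for $j>c$, then shows that the columns $c,c-1,\dots,0$ have finite support. The same holds for the rows $0,\dots,c$. So $\delta$ has finite support, a contradiction.

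Let $Q'>\max(b_1,b_2)$ be a power of $p$. The polynomial $P\cdot(1+u+v)^{Q'-1}$ is supported in $[0;c+Q'-1]^2$, and this square meets $b+Q'\Z^2$ only at $b$. Hence~\eqref{frobenius} gives
$$\delta(b+Q'w)=\delta(b)\,\Gamma(w)\quad\text{for all }w\in\Z^2.$$
By Lucas' theorem, $\Gamma$ has $(p(p+1)/2)^n$ non-zero values in the region $i+j<p^n$. They lie on at most $\alpha p^n$ level lines of $\lambda$. So the number of non-zero values on a level line is unbounded for $\Gamma$, and therefore for $\delta$.

Finally, let $T\geq0$, $Q\geq1$, and let $w$ satisfy $\delta(w)\neq0$ and $T\leq\lambda(w)<T+Q$. If $w\notin S_T$, then $\partial\delta(w)=0$, so $\delta$ is non-zero at $w-f_1$ or at $w-f_2$. Repeating this, we reach a non-zero value in $S_T$ within distance $Q$ of $w$. Each point of $S_T$ is reached from boundedly many $w$, which proves the statement for progressions of step $Q$.
\end{proof}

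\section{Study of the semi-order $\leq_{P,F,SA,SP}$}\label{study}

\subsection{Non-simulation theorem}

We allow the target $\Led_p$ to be rescaled as well, by passing to a subgroup of finite index.

\begin{theorem}\label{main}
Let $\T\in\Cl_{P,F,SA,SP}(\Uclass_p)$ have dimension $k$. Let $\Lambda$ be a subgroup of finite index of $\Z^2$ and $\rho:\Lambda\to\Z^k$ a group morphism. If $\pi:\T\to\Led_p$ is continuous and $\pi\circ\s^{\rho(g)}=\s^g\circ\pi$ for all $g\in\Lambda$, then $\pi(\T)$ is finite. In particular,
$$\Led_p\notin\Cl_{P,F,SA,SP}(\Uclass_p).$$
\end{theorem}

By Proposition~\ref{normal}, we may assume that $\pi$ is defined on a product $\T_{U_1}\times\dots\times\T_{U_h}$ of space-time subshifts of $p$-free automata, where $\Lambda$ acts on the $i$-th factor through a morphism $\rho_i$. We consider one factor $X$ at a time, and call $Y$ the product of the others. We show that the maps $\pi(x,\cdot):Y\to\Led_p$, for $x\in X$, form a finite set. This is Lemma~\ref{degenerate} if $\rho_i$ is not injective, and Proposition~\ref{injective} if it is. Then $\pi$ depends on each coordinate only through a finite quotient, and the theorem follows.

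\subsubsection{Actions with a kernel}

\begin{lemma}\label{degenerate}
Let $\Lambda$ act by homeomorphisms on compact metric spaces $X$ and $Y$, and let $\pi:X\times Y\to\Led_p$ be continuous and $\Lambda$-equivariant. If some $a\in\Lambda\setminus\{0\}$ acts trivially on $X$, then $\{\pi(x,\cdot):x\in X\}$ is finite.
\end{lemma}

\begin{proof}
Choose a non-zero linear form $\lambda:\Z^2\to\Z$ with $\lambda(a)=0$. Replacing it by $-\lambda$ if necessary, we may assume that it reaches its maximum on a triangle at a single vertex. There is then a number $c$ such that the values of any $\eta\in\Led_p$ on $\{T\leq\lambda<T+c\}$ determine its values on $\{\lambda\geq T\}$.

Write $x\sim_Tx'$ if $\pi(x,y)$ and $\pi(x',y)$ agree on $\{\lambda\geq T\}$ for all $y$. The strip above is a finite union of cosets of $\Z a$, and $\pi(x,y)_{w+a}=\pi(x,ay)_w$. So it is enough to test finitely many coordinates, for all $y$. By uniform continuity, $\sim_T$ has finitely many classes.

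Take $b\in\Lambda$ with $t=\lambda(b)>0$. We have $bx\sim_Tbx'$ if and only if $x\sim_{T+t}x'$, so $\sim_T$ and $\sim_{T+t}$ have the same number of classes. The first relation refines the second, so they are equal. Hence all the relations $\sim_T$ coincide, and $x\sim_0x'$ implies $\pi(x,\cdot)=\pi(x',\cdot)$.
\end{proof}

\subsubsection{Injective actions}

\begin{proposition}\label{injective}
Let $U$ be a $p$-free automaton on $\A^{\Z^d}$, and let $\Lambda$ act on $\T_U$ through an injective morphism $\rho:\Lambda\to\Z^{d+1}$. Let $\Lambda$ act by homeomorphisms on a compact metric space $Y$. If $\pi:\T_U\times Y\to\Led_p$ is continuous and $\Lambda$-equivariant, then $\pi(\omega,y)$ does not depend on $\omega$.
\end{proposition}

Put $q=|\A|$. Extend $\rho$ to a linear map $\Z^2\to\Q^{d+1}$, and write $\rho(w)=(\xi(w),\tau(w))$, where $\xi(w)\in\Q^d$ is the position and $\tau(w)\in\Q$ is the time. Let $\mathbb H=\{w\in\Z^2:\tau(w)\geq0\}$.

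\paragraph{Step 1: arbitrary initial configurations.}
By uniform continuity and equivariance, there is an integer $R$ such that $\pi(\omega,y)_w$ is determined by $y$ and by the values of $\omega$ within distance $R$ of $\rho(w)$. Give these local rules the value $0$ on the patterns which do not occur in $\T_U$. This extends $\pi$ to a continuous equivariant map
$$\hat\pi:\A^{\Z^{d+1}}\times Y\to\F_p^{\Z^2}.$$
For a given triangle, the set of pairs $(\omega,y)$ such that $\hat\pi(\omega,y)$ has a non-zero sum on that triangle is compact and disjoint from $\T_U\times Y$. There are finitely many triangles modulo $\Lambda$. So there is an integer $N\geq R$ such that the sum on $w+\{0,e_1,e_2\}$ is zero whenever $\omega$ obeys the rule of $U$ within distance $N$ of $\rho(w)$.

Fix $y\in Y$. For $x\in\A^{\Z^d}$, let $\omega^x$ have layers $\omega^x_n=U^{n+N}(x)$ for $n\geq-N$, and $\omega^x_n=x$ for $n<-N$. Let $\eta(x)$ be equal to $\hat\pi(\omega^x,y)$ on $\mathbb H$ and to $0$ elsewhere. Then $\eta(x)$ has sum zero on every triangle contained in $\mathbb H$.

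The layers of $\omega^x$ near time $\tau(w)$ are computed locally from the layer $\lfloor\tau(w)\rfloor-R$. So there is an integer $R_1$ such that, for all $w\in\mathbb H$,
\begin{equation}\label{local}
\eta(x)_w=\psi_w\big(\s^{v(w)}U^{n(w)}x\big),\qquad v(w)=\lfloor\xi(w)\rfloor,\quad n(w)=N-R+\lfloor\tau(w)\rfloor,
\end{equation}
where $\psi_w$ belongs to the finite set $\Psi$ of functions $\A^{\Z^d}\to\F_p$ which depend only on sites of $[-R_1;R_1]^d$.

It is enough to prove that $\eta(x)$ does not depend on $x$, whatever $y$ is. Indeed, for $\omega\in\T_U$, the maps $\pi(\omega,y)$ and $\eta(\omega_{-N})$ agree on $\mathbb H$, and the translates of $\mathbb H$ by $\Lambda$ cover $\Z^2$.

Suppose that $\eta(x)$ depends on $x$. By~\eqref{local}, there are $x_0$ and $x_1$ which differ at a single site $j_0$ and satisfy
$$\delta=\eta(x_1)-\eta(x_0)\neq0.$$
If $\delta(w)\neq0$ and $\tau(w)\leq T$, then $\xi(w)$ is within a distance of $j_0$ which is bounded in terms of $T$. Since $\rho$ is injective, $\delta$ has finite support in each set $\{0\leq\tau\leq T\}$.

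\paragraph{Step 2: the direction of time.}
If $\tau=0$, then $\delta$ is an element of $\Led_p$ with finite support. It is a Laurent polynomial annihilated by a non-zero polynomial, so $\delta=0$.

Suppose that $\tau$ reaches its maximum on a triangle at exactly two vertices. In suitable coordinates, $\mathbb H$ is the union of rows numbered by $n\geq0$, and the rows $\delta_n$ of $\delta$ satisfy $\delta_n=Z_p(\delta_{n+1})$. These rows have finite support, and $Z_p$ increases by one the width of the support of a non-zero row. So again $\delta=0$.

Hence $\tau$ reaches its maximum on a triangle at a single vertex. Let $f_1$ and $f_2$ be the vectors from the other two vertices to this one, with $\tau(f_1)\geq\tau(f_2)>0$. They form a basis of $\Z^2$, in which $\tau$ is a positive multiple of a form $\lambda$ as in Section~\ref{halfplane}. We use the notation of that section from now on. Each $\eta(x)$ is a solution, and $\delta$ satisfies the hypothesis of Lemma~\ref{growth}. Since $\tau(a)=0$ and $\rho$ is injective, some coordinate $\xi_\ell$ of $\xi$ satisfies $\xi_\ell(a)\neq0$.

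\paragraph{Step 3: a late value is a sum of independent terms.}
We fix a window $W=\{0,\dots,L-1\}^d$. If $q<p$, we choose $L$ so large that
\begin{equation}\label{window}
q^{(L+2R_1)^d}<p^{L^d}.
\end{equation}
Otherwise we take $L=1$.

By~\eqref{local}, there is an integer $R_2$ such that, for $z\in S_0$, the function $x\mapsto\partial(\eta(x))(z)$ depends only on sites within distance $R_2$ of $\xi(z)$. The linear forms $\lambda$ and $\xi_\ell$ are independent. So we can fix a power $Q\geq20$ of $p$ such that any $z,z'\in S_0$ with $|\xi_\ell(z)-\xi_\ell(z')|\leq R_2+L$ are within distance $Q/5$ of each other.

Let $T\geq0$ with $T\equiv T_Q\pmod Q$, let $w\in S_T$, and put $g(x)=\eta(x)_w$. Let $z_k$ be the points given by Lemma~\ref{gaps}. The numbers $\xi_\ell(z_k)$ cut the real line into intervals $I_k$ of length $Q|\xi_\ell(a)|$. In formula~\eqref{green} for $\eta(x)_w$, group together the terms for which $\xi_\ell(z)\in I_k$. There are at most $\alpha Q$ terms in each group. By the choice of $Q$, if $\Gamma(w-z)\neq0$ then $\xi_\ell(z)$ is at distance more than $R_2+L$ from the ends of its interval. We obtain a finite sum
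\begin{equation}\label{sum}
g=\sum_k g_k,
\end{equation}
where $g_k$ depends only on the sites of a set $B_k$, the sets $B_k+W$ are pairwise disjoint, and
$$|B_k|\leq K:=\alpha Q(2R_2+1)^d.$$
The bound $K$ does not depend on $T$ or $w$.

\paragraph{Step 4: many of these terms are non-constant.}
By Lemma~\ref{growth}, we can choose $T\equiv T_Q\pmod Q$ so that $\delta$ has as many non-zero values in $S_T$ as we wish. The strip has $\alpha$ level lines and $\Psi$ is finite. So we can find an arbitrarily large set $D\subset S_T$, contained in one level line, on which $\delta(w)\neq0$ and on which $\psi_w$ is a fixed function $\psi$. On $D$, the integer $n(w)$ has a fixed value $n$.

For each $w\in D$, the configurations $\s^{v(w)}x_0$ and $\s^{v(w)}x_1$ differ only at $j_0-v(w)$, and $\psi\circ U^n$ separates them. So $\psi\circ U^n$ depends on the site $j_0-v(w)$. Since $\xi(a)\neq0$, the map $w\mapsto v(w)$ is at most $c$-to-one on a level line, for some constant $c$.

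Now fix one $w\in D$. The function $g=\psi\circ U^n\circ\s^{v(w)}$ depends on at least $|D|/c$ sites. Hence at least $|D|/(cK)$ of the terms $g_k$ in~\eqref{sum} are non-constant. We have shown that, with $W$ and $K$ fixed, the number $M$ of non-constant terms can be made arbitrarily large.

\paragraph{Step 5: contradiction when $q<p$.}
For a function $h:\A^{\Z^d}\to\F_p$, consider the set of its simultaneous readings on the window,
$$E(h)=\big\{(h(\s^vx))_{v\in W}\ :\ x\in\A^{\Z^d}\big\}\subseteq\F_p^W.$$
The sets $B_k+W$ are disjoint, so $E(g)$ is the sum of the sets $E(g_k)$.

If $g_k$ is non-constant, then $E(g_k)$ lies in no affine hyperplane. To see this, let $\chi\in\F_p^W$ be non-zero. Let $v$ be the lexicographically largest point with $\chi_v\neq0$, and let $j$ be the lexicographically largest site on which $g_k$ depends. In the sum $\sum_{v'}\chi_{v'}\,g_k\circ\s^{v'}$, exactly one term depends on the site $j+v$. So the sum is not constant.

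Since $p$ is prime, the differences of elements of such a set $E(g_k)$ generate the group $\F_p^W$. If $E$ is non-empty and $|E+E(g_k)|=|E|$, then $E$ is invariant under these differences, so $E=\F_p^W$. Thus each non-constant term strictly enlarges the sum until it is the whole space. Taking $M\geq p^{L^d}$, we get $E(g)=\F_p^W$.

On the other hand, $(g(\s^vx))_{v\in W}$ is determined by the restriction of $U^nx$ to a box with $(L+2R_1)^d$ sites. So $|E(g)|\leq q^{(L+2R_1)^d}$, which contradicts~\eqref{window}.

\paragraph{Step 6: contradiction when $U$ is surjective and $p\nmid q$.}
Let $x$ be distributed according to the uniform Bernoulli measure. The variables $g_k(x)$ are independent. There are finitely many non-constant functions $h:\A^K\to\F_p$, so there is $\gamma<1$ such that $|\mathbb E\,e^{2i\pi\theta h/p}|\leq\gamma$ for all of them and all $\theta\in\F_p\setminus\{0\}$. By Fourier inversion,
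$$\big|\mathbb P(g=0)-1/p\big|\leq\gamma^M.$$
Since $U$ preserves the measure, $\mathbb P(g=0)=\mathbb P(\psi=0)$. This number is an integer multiple of $q^{-(2R_1+1)^d}$, and $1/p$ is not. For large $M$ this is a contradiction.

\medskip
This proves Proposition~\ref{injective}, and with it Theorem~\ref{main}.\hfill$\square$

\subsection{An application of Theorem~\ref{main}: factor universality}

Let $R_p$ be the automaton on $(\F_p^2)^\Z$ defined by $R_p(x,x')=(x',-x'-\s x)$. It is reversible. Its space-time subshift is conjugate to the one defined by
$$\eta(i,n+1)+\eta(i,n)+\eta(i+1,n-1)=0,$$
which is $\Led_p$ after a change of basis of $\Z^2$.

\begin{corollary}\label{factor}
If a one-dimensional automaton $U$ is $p$-free, then neither $Z_p\preceq_{\mathrm{fac}}U$ nor $R_p\preceq_{\mathrm{fac}}U$ holds. In every dimension, there is no universal automaton for $\preceq_{\mathrm{fac}}$, even for the class of reversible automata.
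\end{corollary}

\begin{proof}
Let $V\preceq_{\mathrm{fac}}U$, with the notation of~\eqref{bulking}. For $\omega\in\T_U$, the sequence $(\s^{kz}\omega_{kt})_{k\in\Z}$ is an orbit of $G$. Its image $(y_k)_{k\in\Z}$ under $\varphi$ is an orbit of $H$. Let $\pi(\omega)$ be the element of $\T_V$ whose layer $kt'$ is $\s^{-kz'}y_k$ for every $k$.

The map $\pi$ is continuous. It carries the translations by $(m,0)$ and $(z,t)$ to the translations by $(m',0)$ and $(z',t')$, and these generate a subgroup of finite index. It is also onto. Indeed, since $\varphi$ is onto, every forward orbit of $H$ lifts to a forward orbit of $G$, and by compactness so does every bi-infinite orbit. For $V=Z_p$ or $V=R_p$, this contradicts Theorem~\ref{main}.

In dimension $d$, let $V$ apply $Z_p$ or $R_p$ on each line parallel to the first axis. Build $\pi$ in the same way, and compose it with the restriction to the plane spanned by that axis and time. Theorem~\ref{main} gives the same contradiction. Finally, every automaton is $p$-free for all large $p$.
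\end{proof}

\begin{remark}
The proof uses only that $\varphi$ is a continuous surjection which carries $\s^m$ to $\s^{m'}$ and $G$ to $H$. So it also applies to factor maps of arbitrary radius. By Theorem~\ref{main}, the conclusion also holds for a product of $p$-free automata, however many states the product has.
\end{remark}

\begin{remark}
The conditions on $q$ are optimal. If $q\geq p$, take a retraction of an alphabet of size $q$ onto $\F_p$, and let $U$ apply this retraction and then $Z_p$. If $p$ divides $q$, let $U$ be the product of $Z_p$ and an identity. Hence $Z_p$ lies below some automaton with $q$ states for $\preceq_{\mathrm{fac}}$ if and only if $p\leq q$. It lies below some surjective automaton with $q$ states if and only if $p$ divides $q$.
\end{remark}

\subsection{Surjective automata}

When restriction to a set of blocks is allowed, the previous obstruction disappears, since universal automata exist. For surjective automata another one takes its place.

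\begin{theorem}\label{surjective}
Let $U$ be a surjective one-dimensional automaton with $q$ states and radius $r$. If $Z_p\preceq_{\mathrm{mix}}U$, then $p\leq q^{2r}$. Consequently no surjective automaton is universal for the class of surjective one-dimensional automata, for any of the semi-orders $\preceq_{\mathrm{sub}}$, $\preceq_{\mathrm{fac}}$ and $\preceq_{\mathrm{mix}}$.
\end{theorem}

A point of a one-dimensional subshift is \emph{doubly transitive} if every word of the subshift occurs in it infinitely often in both directions. We use the following facts from~\cite[Section~9.1]{LM95}, about a finite-to-one factor map $G$ between irreducible sofic shifts.
\begin{itemize}
\item[(D1)] All doubly transitive points have the same number $\deg G$ of preimages, and these preimages are doubly transitive. In particular the degree is multiplicative under composition.
\item[(D2)] Suppose that the domain is a one-step subshift of finite type and that $G$ is letter-to-letter. Then there exist a word, a position in this word and a set of $\deg G$ letters with the following property. At each occurrence of the word in a doubly transitive point, the preimages of that point carry each of these letters exactly once at that position.
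\end{itemize}

\begin{lemma}\label{asymptotic}
Let $G$ be a finite-to-one factor map from an irreducible subshift of finite type onto itself. Let $x$ and $x'$ be doubly transitive points which differ at finitely many sites. Then there is a bijection from $G^{-1}(x)$ to $G^{-1}(x')$ which matches points that agree near $-\infty$. There is also one which matches points that agree near $+\infty$.
\end{lemma}

\begin{proof}
Recode the domain so that (D2) applies. Choose an occurrence of the word of (D2) to the left of all the differences between $x$ and $x'$. Match $y\in G^{-1}(x)$ with the point $y'\in G^{-1}(x')$ which carries the same letter at the distinguished position. The point which follows $y'$ up to that position, and $y$ after it, is a preimage of $x$ carrying the same letter. So it equals $y$, and $y$ and $y'$ agree near $-\infty$. The other side is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{surjective}]
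Let $X$, $G$, $H$ and $\varphi$ be as in~\eqref{bulking}, with $V=Z_p$. We regard $X$ and its images under powers of $U$ as subshifts for $\s^m$. Since $U$ is finite-to-one, $G(X)$ has the same entropy as the full shift $X$, so $G(X)=X$. The map $G:X\to X$ is the composition of a translation with the $t$ maps $U:U^j(X)\to U^{j+1}(X)$. These are factor maps between irreducible sofic shifts, of degree at most $q^{2r}$. By (D1), every prime factor of $\deg G$ is at most $q^{2r}$. It remains to prove that $p$ divides $\deg G$.

Take a doubly transitive point $x\in X$. Obtain $x'$ by replacing one block of $x$ by a block with another image under $\varphi$. Then $\Delta=\varphi(x')-\varphi(x)$ is non-zero and has finite support. Choose $n$ such that $nt'$ exceeds the width of this support. The linear map $H^n$ increases the width of a finite non-empty support by $nt'$, so $\Delta$ has no preimage with finite support under $H^n$. Solving the linear recurrence from one side, we see that $\Delta$ has a unique preimage $\kappa^-$ which vanishes near $-\infty$, and a unique preimage $\kappa^+$ which vanishes near $+\infty$. They are distinct.

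Let $\mathcal M$ be the multiset of the points $\varphi(y)$, where $y$ runs through the preimages of $x$ in $X$ under $G^n$. Define $\mathcal M'$ in the same way from $x'$. If $y$ and $y'$ are preimages of $x$ and $x'$ which agree near $-\infty$, then $\varphi(y')-\varphi(y)$ vanishes near $-\infty$ and is sent to $\Delta$ by $H^n$. So it equals $\kappa^-$. Lemma~\ref{asymptotic}, applied to $G^n$, gives $\mathcal M'=\mathcal M+\kappa^-$. In the same way, $\mathcal M'=\mathcal M+\kappa^+$.

Thus $\mathcal M$ is invariant under translation by $\kappa^+-\kappa^-$, an element of order $p$. Its cardinality $(\deg G)^n$ is therefore a multiple of $p$.
\end{proof}

The automaton $\s^{-1}Z_p^2$ is bipermutive and positively expansive, and it is a rescaling of $Z_p$. So the same theorem shows that the positively expansive one-dimensional automata have no universal element either.

\section*{Conclusion}

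Among the five operations of Aubrun and Sablik, the addition of forbidden patterns cannot be dispensed with in the simulation of cellular automata. Without it, every automaton misses all but finitely many of the subshifts $\Led_p$, and the factor order has no greatest element. With restriction to a set of blocks, a surjective one-dimensional automaton still misses all but finitely many of the automata $Z_p$. The following questions are not answered here.
\begin{itemize}
\item Is every automaton which is universal for $\preceq_{\mathrm{mix}}$ also universal for $\preceq_{\mathrm{sub}}$? This question is raised in~\cite{DMOT11}.
\item Theorem~\ref{main} needs the simulation to respect two independent translations. Is there an automaton $U$ such that every one-dimensional automaton has a power which is a topological factor of a power of $U$, with no condition on the spatial shift?
\item Which classes do have a universal automaton for $\preceq_{\mathrm{fac}}$? The persistent automata do~\cite{BT10}, and the reversible ones do not.
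\end{itemize}

\end{document}
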